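\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, enumerate, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Multi-speed ballistic annihilation: Optimal bounds and reentrant phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ballistic annihilation, particles leave the points of a renewal process with i.i.d.\ constant velocities and destroy each other in pairs when they meet. For symmetric laws on $\{-1,0,+1\}$ with mass $p$ at $0$, Haslegrave, Sidoravicius and Tournier proved that a static particle survives with probability $(2-p^{-1/2})_+^2$.

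We treat an arbitrary finite set of velocities. With $d$ velocities, any weights and any atomless law of interdistances, the survival probability is at most $(2-p^{-1/(d-1)})_+^{d-1}$, and this bound is optimal for all $d$ and $p$. In particular static particles die out when $p\le 2^{1-d}$. For symmetric laws we determine the range of the survival probability, which reduces to the known value when $d=3$.

We also show that two features of the three-speed model do not extend. With five symmetric velocities, the phase may depend on the law of interdistances. With more, there need not be a single critical density, even for a Poisson process: raising $p$ can turn survival into extinction.
\end{abstract}

\section{Introduction}

Ballistic annihilation entered the physics literature \cite{EF,BRL} as a model for reactions between particles that travel in straight lines. Particles are laid on the real line, each receives a random velocity that it keeps for life, and any two that meet disappear. The basic question is which particles, if any, live forever. With two velocities, a random walk argument shows that survival requires a strict majority. With three or more, the order of the collisions matters and no useful monotonicity is available.

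For the symmetric law on $\{-1,0,+1\}$ with mass $p$ at $0$, a transition at $p=1/4$ was predicted in \cite{KRL,DRFP}. After survival had been obtained for $p$ above roughly $1/3$ in \cite{ST,DKJ}, Haslegrave, Sidoravicius and Tournier \cite{HST} proved that a static particle survives with probability $(2-p^{-1/2})_+^2$, whatever the law of the distances between particles. Junge and Lyu \cite{JL} then considered any three velocities with any weights. They proved that the survival probability of the middle one is continuous in the weights and, for atomless interdistances, vanishes when $p\le1/4$. Other extensions keep three velocities and modify the collision rule \cite{CBA} or the initial state \cite{JORR}.

Much less is known with more velocities. Broutin and Marckert \cite{BM} found the law of the number of survivors in a finite system with atomless velocities, and Dygert et al.\ \cite{DKJ} obtained survival and extinction results for the first particle of a one-sided system whose velocities are uniform on a finite set. We are not aware of any proof that static particles die out at small density for a symmetric law with five or more velocities. The recursions of \cite{HST,JL} use the fact that a moving particle cannot be caught from behind, so that its arrival leaves a fresh configuration beyond it. This fails as soon as there are two negative velocities.

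Our main result (Theorem~\ref{thm:main}) is the optimal upper bound on the survival probability in terms of $p$ and of the number $d$ of velocities. It shows that every finitely supported law has an extinction phase, and that the value $1/4$ is the case $d=3$ of a sharp constant $2^{1-d}$. For symmetric laws, a lower bound completes the picture (Theorem~\ref{thm:sym}), and the two bounds coincide when $d=3$.

One would then like to extend the rest of the main theorem of \cite{HST}, by showing that each symmetric family has a single critical density, independent of the interdistances. We prove that both assertions are false (Theorem~\ref{thm:reentrant}).

\section{Definitions, notations and results}

Let $\mu=\sum_{v\in V}p_v\delta_v$ be a probability measure on a finite set $V\subset\R$, where some weights may vanish. Let $m$ be an atomless probability measure on $(0,\infty)$. We call the pair $(\mu,m)$ a \emph{model}. Let $x_0=0$, and let the interdistances $\ell_i=x_i-x_{i-1}$, $i\in\Z$, be independent with law $m$. The particle $\bullet_i$ starts from $x_i$ with velocity $v_i$, where the $v_i$ are independent with law $\mu$, and independent of the locations. Two particles that meet are both removed. Since velocities are bounded, each collision depends on finitely many particles, and the process is well defined as in \cite[Section 2.1]{HST}.

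When $p=p_0>0$, we set
\[\theta=\theta(\mu,m)=\P(\bullet_0\text{ is never annihilated}\mid v_0=0).\]
Adding a constant to all velocities does not change the collisions, so the choice of the velocity $0$ is no restriction.

\subsection{Notation}

The \emph{ray} $D_i^v$ is the half-line $\{(x_i+vt,t):t\ge0\}$ in space-time. As $m$ is atomless, almost surely no three rays issued from distinct points, with velocities in $V$, have a common point. In particular there are no triple collisions. The \emph{trajectory} of $\bullet_i$ is the part of $D_i^{v_i}$ that it covers while alive.

For $i<j$, the \emph{block} $(i,j)$ is the system made of $\bullet_{i+1},\dots,\bullet_{j-1}$ alone. It is \emph{void} if all its particles annihilate, and it \emph{avoids} a ray if none of its trajectories meets that ray. Two facts, both immediate by induction on the collisions, will be used without comment. Removing annihilating pairs or survivors from a finite system does not affect the other trajectories. Conversely, if several finite systems, each evolving alone, have disjoint trajectories, then these are the trajectories of their union.

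\subsection{Results}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $p\in(0,1)$. If $\mu$ has at most $d$ velocities and gives mass $p$ to $0$, then
\begin{equation}\label{eq:main}
\theta\le\bigl(2-p^{-1/(d-1)}\bigr)_+^{\,d-1}.
\end{equation}
In particular $\theta=0$ if $p\le2^{1-d}$. For every $m$, $d$ and $p$, the right-hand side of \eqref{eq:main} is the supremum of $\theta$ over all such laws $\mu$.
\end{theorem}

For $d=3$, inequality \eqref{eq:main} can also be derived from the identities of \cite{JL}.

Now let $\mu$ be symmetric. Denote by $\sigma$ the expected number of $n\ge1$ such that the origin is visited in the system $\bullet_1,\dots,\bullet_{n-1}$, but not in the system $\bullet_1,\dots,\bullet_n$.

\begin{theorem}\label{thm:sym}
For symmetric $\mu$, we have $\theta=(2+2\sigma-p^{-1/2})_+^2$. Furthermore, for every $m$ and $k\ge1$:
\begin{enumerate}[a)]
\item as $\mu$ ranges over the symmetric laws with at most $2k+1$ velocities and mass $p\in(0,1)$ at $0$, the values of $\theta$ form an interval with endpoints
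\[\bigl(2-p^{-1/2}\bigr)_+^2\qquad\text{and}\qquad\bigl(2-p^{-1/(2k)}\bigr)_+^{2k};\]
\item if $\nu$ is a symmetric law charging exactly $2k$ velocities, all nonzero, then $\theta(p\delta_0+(1-p)\nu,m)$ is continuous in $p$, is zero for $p\le4^{-k}$, and is positive for $p>1/4$. It is positive at $p=1/4$ if and only if $k\ge2$.
\end{enumerate}
\end{theorem}

The case $k=1$ is the formula of \cite[Theorem 1]{HST}, which we do not use. Inside the window $(4^{-k},1/4)$, the situation is different from that of three speeds.

\begin{theorem}\label{thm:reentrant}
Let $m$ be the exponential law with mean $1$.
\begin{enumerate}[a)]
\item There are a symmetric law $\mu$ with five velocities and an atomless law $\tilde m$ such that $\theta(\mu,m)=0<\theta(\mu,\tilde m)$.
\item There are a finitely supported symmetric law $\nu$ on $\R\setminus\{0\}$ and $0<p<p'<1/4$ such that
\[\theta\bigl(p\delta_0+(1-p)\nu,m\bigr)>0=\theta\bigl(p'\delta_0+(1-p')\nu,m\bigr).\]
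\end{enumerate}
\end{theorem}

In b), the system therefore changes phase at least three times as the density of static particles increases. Our example has many velocities. We do not know whether five would suffice, and we do not compute $\sigma$ for any given law with more than three.

\subsection{Structure of the proofs and organization of the paper}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. We first show that, in a system with a geometric number of particles, the numbers of survivors of the different velocities are independent and geometric (Subsection~\ref{sec:alg}). The decomposition behind this is modelled on the ladder decomposition of random walks \cite[Chapter XII]{Feller}, and is related to the skyline of \cite{HST,HT}. Replacing $z$ by $-z$ in the generating series gives a second family of identities, whose meaning comes from following the chain reaction started by one extra particle (Subsection~\ref{sec:surv}); this chain reaction is described in \cite[Section 1.5]{BM}. Together these give \eqref{eq:main}.

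As in \cite{HST,JL}, regularity of $\theta$ is obtained from finite systems, here with an error that is uniform over all models (Subsection~\ref{sec:reg}). This allows us to split one velocity into several very close ones, which proves optimality (Subsection~\ref{sec:split}). Section~\ref{sec:sym} proves Theorem~\ref{thm:sym}, and Section~\ref{sec:reentrant} proves Theorem~\ref{thm:reentrant}.

\section{Proof of Theorem~\ref{thm:main}: Optimal bound}\label{sec:main}

\subsection{Algebraic identities}\label{sec:alg}

For $a\le b$ in $V$ and $|z|<1$, define
\[Z_{a,b}(z)=\sum_{n\ge0}z^n\,\P\bigl(\text{the block $(0,n+1)$ is void and avoids $D_0^a$ and $D_{n+1}^b$}\bigr).\]
These series are even. Let $v_-=\min V$ and $v_+=\max V$. The rays $D_0^{v_-}$ and $D_{n+1}^{v_+}$ are always avoided, so $Z=Z_{v_-,v_+}$ is the generating series of void blocks. Set
\[g_v(z)=zp_vZ_{v,v}(z),\qquad r_v=\frac{1-g_v}{1+g_v},\qquad R=\frac{1-z}{1+z}.\]
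If $F_n^v$ denotes the event in the definition of $Z_{v,v}$, then $g_v(z)$ is the total mass of the atomless measure
\[M_{v,z}=p_v\sum_{n\ge0}z^{n+1}\,\P(F_n^v,\ x_{n+1}\in\cdot\,).\]
When $g_v(z)>0$, we let $m_{v,z}=M_{v,z}/g_v(z)$. In this subsection, we prove

\begin{proposition}\label{prop:product}
Let $z\in[0,1)$, and consider the block $(0,N+1)$, where $N$ is independent of the configuration and $\P(N\ge n)=z^n$. The numbers $K_v$ of survivors with velocity $v$ are independent, and $\P(K_v\ge j)=g_v(z)^j$. Given these numbers, the initial distances between consecutive survivors of the same velocity are independent, with law $m_{v,z}$ for the velocity $v$. Furthermore,
\begin{equation}\label{eq:product}
\prod_{v}(1-g_v)=(1-z)Z,\qquad\prod_v(1+g_v)=(1+z)Z,\qquad\prod_vr_v=R.
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:factor}
There are even power series $A_v$ and $B_v$, $v\in V$, with coefficients in $[0,1]$ and constant term $1$, such that $Z_{a,b}=Z/(A_aB_b)$ for all $a\le b$.
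\end{lemma}

\begin{proof}
It suffices to find $A_a$, not depending on $b$, such that $Z_{v_-,b}=A_aZ_{a,b}$ for all $b\ge a$. Indeed, the mirror image of this statement gives $Z=Z_{v_-,b}B_b$. By shifting velocities, we may assume $a=0$.

Consider a void block $(0,n+1)$. Call $e\in\{0,\dots,n\}$ a \emph{break} if no annihilating pair $\bullet_j,\bullet_{j'}$ has $j\le e<j'$. If $s-1<e$ are consecutive breaks, then $\bullet_s$ and $\bullet_e$ annihilate each other. Their trajectories are two sides of a triangle that contains the trajectories of the particles between them. We call this triangle an \emph{arch}; distinct arches are disjoint. Call a break $e$ \emph{free} if the trajectories of $\bullet_{e+1},\dots,\bullet_n$ do not meet $D_e^0$. The break $n$ is free. Let $i$ be the first free break.

We claim that, at positive times, the trajectories of $\bullet_1,\dots,\bullet_i$ are strictly to the left of $D_i^0$. Otherwise, some arch $T$ with ends $s<e\le i$ has its apex at an abscissa at least $x_i$. Then $T$ does not meet $D_{s-1}^0$, and neither do the arches after $i$, which lie to the right of $D_i^0$. As the break $s-1$ is not free, the ray $D_{s-1}^0$ meets an arch $T'$ whose left end $s'$ satisfies $e<s'<i$. The right side of $T$ goes from $(x_e,0)$ to an abscissa larger than $x_{s'}$, and the left side of $T'$ goes from $(x_{s'},0)$ to an abscissa smaller than $x_e$. These two segments cross, a contradiction.

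Let $\mathcal A_i$ be the event that the block $(0,i+1)$ is void, stays strictly to the left of $D_i^0$ at positive times, and has $i$ as its first free break. It depends only on $(\ell_j,v_j)_{1\le j\le i}$. By the claim, and since $b\ge0$, the following are equivalent:
\begin{itemize}
\item the block $(0,n+1)$ is void, avoids $D_{n+1}^b$, and has $i$ as its first free break;
\item $\mathcal A_i$ holds, and the block $(i,n+1)$ is void and avoids $D_i^0$ and $D_{n+1}^b$.
\end{itemize}
The two conditions in the second item are independent. Hence $A_0=\sum_{i\ge0}\P(\mathcal A_i)z^i$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Given particles, with velocities $u_1,\dots,u_j$ from left to right, are the survivors of a finite system if and only if $u_1\le\dots\le u_j$ and each of the $j+1$ blocks that they delimit is void and avoids the rays of the adjacent survivors. These blocks involve disjoint sets of velocities and interdistances. By Lemma~\ref{lem:factor}, the generating series of the event that the list of surviving velocities is $(u_1,\dots,u_j)$ is therefore
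\begin{equation}\label{eq:list}
Z_{v_-,u_1}\,zp_{u_1}\,Z_{u_1,u_2}\cdots zp_{u_j}\,Z_{u_j,v_+}=Z\,g_{u_1}\cdots g_{u_j}.
\end{equation}
The sum over all lists is $1/(1-z)$. Thus $g_v(z)<1$, the first identity in \eqref{eq:product} holds, and the $K_v$ have the stated law. The statement on distances follows from the independence of the blocks. The first identity extends to $z\in(-1,1)$ by analyticity. Since $Z$ is even and $g_v$ is odd, replacing $z$ by $-z$ gives the second, and the third is their quotient.
\end{proof}

On $[0,1)$, each $r_v$ is nonincreasing and $R\le r_v\le1$. Values at $z=1$ will always mean limits as $z\uparrow1$.

\subsection{A formula for the survival probability}\label{sec:surv}

\begin{proposition}\label{prop:theta}
We have $p\theta=\prod_{u\ne0}r_u(1)$. If $\theta>0$, then $g_0(1)=1$ and $\prod_{u\ne0}(1+g_u(1))\ge1/p$.
\end{proposition}

Fix $v\in V$. Let $\tau_n\in(0,\infty]$ be the first time at which a particle of the block $(0,n+1)$ meets $D_0^v$, and let $E_n=\{\tau_n=\infty\}$.

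\begin{lemma}\label{lem:flip}
Almost surely, if $\tau_{n-1}\ne\tau_n$, then the one with even index is infinite.
\end{lemma}

\begin{proof}
Run the systems with $n-1$ and $n$ particles together. At all times, their sets of living particles differ by exactly one particle, which lies to the right of all the others. Indeed, this holds at time $0$ and is preserved by collisions between common particles. When the extra particle annihilates with a common particle in one system, the latter is the rightmost common particle, and it becomes the extra particle in the other system.

If $\tau_{n-1}\ne\tau_n$, the particle that meets $D_0^v$ at the smaller of these times is the extra one. Any other living particle would be to its left, and would have crossed the ray earlier. So the other system is empty by then. It has an even number of particles and never meets the ray.
\end{proof}

Define
\[H_v^+(z)=1+\sum_{n\ge1}\P(E_n\triangle E_{n-1})\,z^n,\]
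and let $H_v^-$ be the analogous series for particles starting to the left of $0$. By Lemma~\ref{lem:flip}, $\P(E_n)-\P(E_{n-1})=(-1)^n\P(E_n\triangle E_{n-1})$, hence $H_v^+(-z)=(1-z)\sum_n\P(E_n)z^n$. The event $E_n$ means that all survivors have velocity at least $v$ and that the void block before the first survivor (the whole block, if there is none) avoids $D_0^v$. Computing as in \eqref{eq:list},
\[\sum_{n\ge0}\P(E_n)z^n=\frac Z{A_v}\prod_{u\ge v}\frac1{1-g_u}=\frac1{(1-z)A_v}\prod_{u<v}(1-g_u).\]
By parity and reflection, we obtain for $|z|<1$
\begin{equation}\label{eq:H}
H_v^+=\frac1{A_v}\prod_{u<v}(1+g_u),\qquad H_v^-=\frac1{B_v}\prod_{u>v}(1+g_u).
\end{equation}
In particular, with $\Pi_v^+=\prod_{u<v}r_u$ and $\Pi_v^-=\prod_{u>v}r_u$,
\begin{equation}\label{eq:Pi}
H_v^\pm(-z)=\Pi_v^\pm(z)H_v^\pm(z).
\end{equation}
By \eqref{eq:product} and Lemma~\ref{lem:factor}, $H_v^+H_v^-=(1+z)Z_{v,v}/(1+g_v)$. This rewrites as
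\begin{equation}\label{eq:key}
1-r_v=p_v(1-R)H_v^+H_v^-.
\end{equation}
Letting $z\uparrow1$ gives
\begin{equation}\label{eq:finite}
p_vH_v^+(1)H_v^-(1)=1-r_v(1)\le1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Take $v=0$. By \eqref{eq:finite}, $\sum_n\P(E_n\triangle E_{n-1})<\infty$. By Lemma~\ref{lem:flip} and the Borel--Cantelli lemma, $\tau_n$ is almost surely eventually constant. Since velocities are bounded, its final value is the time of the first visit to $0$ in the system on $(0,\infty)$. So this system never visits $0$ with probability $\lim_n\P(E_n)=H_0^+(-1)$. A static particle at $0$ survives if and only if neither of the two independent half-line systems visits $0$. Hence, by \eqref{eq:Pi} and \eqref{eq:finite},
\[p\theta=pH_0^+(-1)H_0^-(-1)=(1-r_0(1))\prod_{u\ne0}r_u(1).\]
If the last product is positive, then $r_0(1)=0$ because $\prod_vr_v(1)=0$. This proves the formula, and that $g_0(1)=1$ when $\theta>0$. In that case $H_0^+(1)H_0^-(1)=1/p$, and the inequality follows from \eqref{eq:H} since $A_0,B_0\ge1$.
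\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:main}]
We may assume $|V|=d$ and $\theta>0$. For $u\ne0$, put $y_u=\log(1+g_u(1))\in[0,\log2)$, so that $r_u(1)=2e^{-y_u}-1$. By Proposition~\ref{prop:theta}, the average of these $d-1$ numbers is at least $\frac1{d-1}\log\frac1p$. In particular $p>2^{1-d}$. The function $y\mapsto\log(2e^{-y}-1)$ has derivative $-2/(2-e^y)$, so it is decreasing and concave on $[0,\log2)$. Jensen's inequality gives $p\theta\le(2p^{1/(d-1)}-1)^{d-1}$, which is \eqref{eq:main}.
\end{proof}

\begin{remark}
The bound \eqref{eq:main} tends to $p$ as $d\to\infty$, and $\theta\le p$ holds for every $\mu$ with bounded support. In that generality, sums over lists become integrals against $\Gamma(du)=zZ_{u,u}\,\mu(du)$. Each product of terms $1\pm g_u$ over a set $I$ then gains a factor $\exp(\pm\Gamma^c(I))$, where $\Gamma^c$ is the diffuse part of $\Gamma$. The proof of Proposition~\ref{prop:theta} is otherwise unchanged, and $r_u\le(1+g_u)^{-2}$ gives $p\theta\le p^2$.
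\end{remark}

\begin{remark}
If $m$ has atoms, one can resolve multiple collisions by replacing $\ell_i$ with $\ell_i+\delta U_i$, for independent uniform variables $U_i$, and letting $\delta\downarrow0$. In each finite system the pairing is constant for small $\delta$, so Lemma~\ref{lem:flip} and the identities \eqref{eq:product} and \eqref{eq:H}--\eqref{eq:finite} pass to the limit. With this convention, \eqref{eq:main} holds for every $m$.
\end{remark}

\subsection{Regularity properties}\label{sec:reg}

\begin{proposition}\label{prop:reg}
For $z\in[0,1)$ and $p_v>0$,
\begin{equation}\label{eq:stab}
\Pi_v^\pm(z)-2r_v(z)\le\Pi_v^\pm(1)\le\Pi_v^\pm(z).
\end{equation}
Consequently, in every model,
\begin{equation}\label{eq:uniform}
0\le\prod_{u\ne0}r_u(z)-p\theta\le2\sqrt R.
\end{equation}
\end{proposition}

\begin{proof}
The upper bound in \eqref{eq:stab} is monotonicity. Write $H=H_v^\pm$ and $\Pi=\Pi_v^\pm$. Both $H_v^+$ and $H_v^-$ are nondecreasing on $[0,1]$, so \eqref{eq:finite} and \eqref{eq:key} give
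\[\frac{H(z)}{H(1)}\ge p_vH_v^+(z)H_v^-(z)\ge1-r_v(z).\]
The series $H(z)+H(-z)=(1+\Pi(z))H(z)$ has nonnegative coefficients. Therefore
\[1+\Pi(1)\ge(1+\Pi(z))(1-r_v(z))\ge1+\Pi(z)-2r_v(z).\]
Taking $v=0$, the difference in \eqref{eq:uniform} lies between $0$ and $4r_0(z)$. It is also at most $\prod_{u\ne0}r_u(z)$, and the product of these two upper bounds is $4R$.
\end{proof}

Consider a sequence of models whose velocities are labelled, in increasing order, by a fixed finite set, the zero velocity having label $0$. We say that it \emph{converges} to $(\bar r_u)$ if $r_u(z)\to\bar r_u(z)$ for every label $u$ and every $z\in[0,1)$. In that case, \eqref{eq:uniform} gives
\begin{equation}\label{eq:conv}
p\theta\longrightarrow\prod_{u\ne0}\bar r_u(1).
\end{equation}
The coefficients of $g_u$ are polynomials in the weights, with values in $[0,1]$. Hence $\theta$ is a continuous function of the weights on $\{p>0\}$.

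\subsection{Splitting a velocity}\label{sec:split}

We first solve two small models. If $V$ has at most one velocity on each side of $v$, then the left side of every arch has velocity at least $v$, and its right side has velocity at most $v$. Thus $Z_{v,v}=Z$, that is $A_v=B_v=1$. We combine this with \eqref{eq:product}, \eqref{eq:H} and \eqref{eq:key}, using $1+g_u=2/(1+r_u)$. For two velocities $a,b$ with weights $s,1-s$, we get
\begin{equation}\label{eq:two}
r_b-r_a=(2s-1)(1-R),\qquad r_ar_b=R.
\end{equation}
For the symmetric law on $\{-1,0,+1\}$ with mass $s$ at $0$, we get
\begin{equation}\label{eq:three}
(1-r_0)(1+r_1)^2=4s(1-R),\qquad r_0r_1^2=R.
\end{equation}
Each system has a unique solution with values in $(0,1]$. For \eqref{eq:three}, this is because $(1-R/r_1^2)(1+r_1)^2$ increases with $r_1\in[\sqrt R,1]$. So the solutions do not depend on $m$, and are continuous in $(s,R)$. We write $r_0=\Psi_s(R)$ for the solution of \eqref{eq:three}. At $z=1$, we find:
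\begin{itemize}
\item in \eqref{eq:two}, if $s>1/2$, then $(r_a,r_b)=(0,2s-1)$;
\item in \eqref{eq:three}, $(r_0,r_1)=(0,2\sqrt s-1)$ if $s>1/4$, and $(r_0,r_1)=(1-4s,0)$ if $s<1/4$.
\end{itemize}

Let $p_v>0$, and let $\lambda$ be a finitely supported law. To \emph{split $v$ by $\lambda$} is to replace $p_v\delta_v$ with $p_v\sum_w\lambda(\{w\})\delta_{v+\eps w}$, for a small $\eps>0$. Denote the resulting law by $\mu_\eps$. Superscripts on $g$ indicate the model.

\begin{lemma}\label{lem:split}
For $z\in(0,1)$, as $\eps\to0$,
\[g_u^{\mu_\eps,m}(z)\to g_u(z)\quad(u\ne v),\qquad g_{v+\eps w}^{\mu_\eps,m}(z)\to g_w^{\lambda,m_{v,z}}(g_v(z)).\]
The same holds for each split velocity when several are split at once, with the same $\eps$.
\end{lemma}

\begin{proof}
Fix the number $n$ of particles, and realize the velocities as $v_i+\eps w_i$, where $v_i$ has law $\mu$. Let $t_{ij}\in(0,\infty]$ be the time at which the rays of $\bullet_i$ and $\bullet_j$ meet. The pairing is found by examining the pairs in increasing order of finite $t_{ij}$, and removing a pair if both its particles are still present. Only the order between pairs with a common particle matters.

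When $\eps=0$, the finite times $t_{ij}$ are $O(x_n)$, and two of them that share a particle differ by a nonzero linear form in $\ell_1,\dots,\ell_n$. For small $\eps>0$, these times change by $O(\eps x_n)$. New finite times appear only for pairs with $v_i=v_j$, and are at least $c\min_l\ell_l/\eps$ for some $c>0$. So there are a constant $C$ and a finite set $\mathcal L$ of nonzero linear forms, not depending on $m$, such that on the event
\begin{equation}\label{eq:good}
\Bigl\{C\eps x_n<\min_{L\in\mathcal L}|L(\ell_1,\dots,\ell_n)|\Bigr\}
\end{equation}
the pairing is obtained in two stages. First run the system with velocities $v_i$. Then, for each split velocity, run its survivors alone from their initial locations, with velocities $w_i$. The probability of \eqref{eq:good} tends to $1$ as $\eps\to0$.

Now take a geometric number of particles as in Proposition~\ref{prop:product}. By that proposition, the second stage for $v$ is again a system of the same kind, with parameter $g_v(z)$ and model $(\lambda,m_{v,z})$. The lemma follows, since each function $g$ is the probability that the corresponding velocity has a survivor.
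\end{proof}

When $\theta>0$, the measure $M_{0,z}$ increases as $z\uparrow1$ to an atomless probability measure, which we denote by $m^*$.

\begin{corollary}\label{cor:split}
Suppose $\theta(\mu,m)>0$, and split $0$ by a law $\lambda$ that charges $0$. As $\eps\to0$, the models $(\mu_\eps,m)$ converge. The limits $\bar r(1)$ are those of $(\mu,m)$ for the nonzero velocities of $\mu$, and those of $(\lambda,m^*)$ for the velocities $\eps w$. In particular,
\[\theta(\mu_\eps,m)\to\theta(\mu,m)\,\theta(\lambda,m^*).\]
\end{corollary}

\begin{proof}
By definition, $g_w^{\lambda,m_{0,z}}(g_0(z))=\sum_n\int f_n\,dM_{0,z}^{\otimes(n+1)}$, for nonnegative functions $f_n$ of the interdistances that depend only on $\lambda$ and $w$. By monotone convergence, this tends to $g_w^{\lambda,m^*}(1)$ as $z\uparrow1$. We conclude with Lemma~\ref{lem:split}, \eqref{eq:conv} and Proposition~\ref{prop:theta}.
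\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:main}]
We may assume that $s=p^{1/(d-1)}>1/2$. By \eqref{eq:two}, the law $\lambda=s\delta_0+(1-s)\delta_1$ has $\theta=2-1/s>0$ for every law of interdistances. Start from $\lambda$, and split $0$ by $\lambda$ a further $d-2$ times. The result has $d$ velocities and mass $p$ at $0$. By Corollary~\ref{cor:split}, choosing each $\eps$ small enough in turn makes $\theta$ arbitrarily close to $(2-1/s)^{d-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sym}: Symmetric laws}\label{sec:sym}

By symmetry $H_0^+=H_0^-$; call this series $H$. Lemma~\ref{lem:flip} gives $\sigma=\sum_{n\text{ even}}\P(E_n\triangle E_{n-1})$, and we saw that $\theta=H(-1)^2$ with $H(-1)\ge0$. Hence
\[\sqrt\theta=2+2\sigma-H(1).\]
By \eqref{eq:finite} and Proposition~\ref{prop:theta}, $H(1)\le p^{-1/2}$, with equality if $\theta>0$. The formula for $\theta$ follows.

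a) The lower bound holds because $\sigma\ge0$, and the upper bound is \eqref{eq:main}. By \eqref{eq:three}, the three-speed law with mass $s$ at $0$ has $\theta=(2-s^{-1/2})_+^2$. Taking $s=p$ attains the lower bound. If $p>4^{-k}$, start from the three-speed law with $s=p^{1/k}$, and split $0$ by this same law $k-1$ times. By Corollary~\ref{cor:split}, $\theta$ then approaches the upper bound. Finally, any symmetric law is joined to a three-speed law by a segment of weights along which $p$ is fixed and $\theta$ is continuous. So all intermediate values are taken.

b) It only remains to show that $\sigma>0$ when $k\ge2$. Let $-b<-a<0$ be charged by $\nu$, and choose $h>0$ with $m([h,2h])>0$. With positive probability, the first $2j+2$ interdistances lie in $[h,2h]$, and the first $2j+2$ velocities are
\[0,-a,\ 0,-a,\ \dots,\ 0,-a,\ -a,\ -b.\]
The first $2j$ particles then annihilate in consecutive pairs. Without the last particle, $\bullet_{2j+1}$ reaches $0$. With it, $\bullet_{2j+1}$ is annihilated by time $2h/(b-a)$, which for large $j$ is before it reaches $0$. Thus $\sigma>0$.\qed

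\section{Proof of Theorem~\ref{thm:reentrant}: Non-universality and reentrance}\label{sec:reentrant}

We first exhibit a five-speed law whose phase depends on how widely the interdistances are spread. We then add many much faster velocities. The slow particles that they leave behind have very spread-out interdistances at one value of $p$, and much less so at a slightly larger value.

\subsection{A stable criterion for extinction}

The convergence \eqref{eq:conv} cannot show that $\theta$ is exactly zero, so we need a stronger property. In a symmetric model, let $w$ be the smallest positive velocity. We say that the model has property (S) if $r_u(1)=0$ holds exactly for $u=\pm w$. By Proposition~\ref{prop:theta}, (S) implies $\theta=0$.

\begin{lemma}\label{lem:S}
If a sequence of symmetric models converges, and $\bar r_u(1)=0$ holds exactly for the two labels adjacent to $0$, then all but finitely many of the models have property (S).
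\end{lemma}

\begin{proof}
Let $\Pi=\prod_{u<-w}r_u$, and suppose that $z\in(0,1)$ satisfies $2r_w(z)<\Pi(z)$. By \eqref{eq:stab} with $v=-w$, we have $\Pi(1)\ge\Pi(z)-2r_w(z)>0$. Since $A_0$ is nondecreasing, \eqref{eq:H} gives
\[\frac{H_0^+(1)}{H_0^+(z)}\le\prod_{u<0}\frac{1+r_u(z)}{1+r_u(1)}\le(1+r_w(z))\frac{\Pi(z)}{\Pi(1)}.\]
By \eqref{eq:key} and symmetry, it follows that
\[1-r_0(1)\le\frac{1-r_0(z)}{1-R}\left(\frac{(1+r_w(z))\,\Pi(z)}{\Pi(z)-2r_w(z)}\right)^2.\]
If the right-hand side is less than $1$, then $r_0(1)>0$ and $\Pi(1)>0$. As $\prod_vr_v(1)=0$, property (S) then holds.

With $\bar r$ in place of $r$, the condition $2r_w(z)<\Pi(z)$ holds for $z$ near $1$, and the right-hand side tends to $1-\bar r_0(1)<1$ as $z\uparrow1$. Fix $z$ for which both strict inequalities hold for $\bar r$. They then hold for all but finitely many models.
\end{proof}

\subsection{Five velocities}

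For $Q\in(0,1)$ and $\eta>0$, define
\[\lambda_{Q,\eta}=Q\delta_0+\frac{1-Q}3(\delta_{-1}+\delta_1)+\frac{1-Q}6(\delta_{-1-\eta}+\delta_{1+\eta}).\]

\begin{lemma}\label{lem:five}
\begin{enumerate}[a)]
\item If $Q=0.248$ and $m$ is such that $\P(\ell_2<\eta\ell_1)\ge1/5$, then $\theta(\lambda_{Q,\eta},m)>0$.
\item For each $Q<1/4$, there is $\delta>0$ such that $(\lambda_{Q,\eta},m)$ has property (S) whenever $m$ has a density bounded by $1$ and mean at most $\delta/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $v_1=-1$, $v_2=-1-\eta$ and $\ell_2<\eta\ell_1$, then $\bullet_2$ catches $\bullet_1$ before the latter reaches $0$. Hence $\sigma\ge\frac15\cdot\frac{(1-Q)^2}{18}\ge\frac1{160}$. Since $0.248\,(2+\frac1{80})^2>1$, Theorem~\ref{thm:sym} gives $\theta>0$.

b) Take any sequence of pairs $(\eta,m)$ in which $m$ has a density bounded by $1$ and a mean $\Lambda$ with $\eta\Lambda\to0$. Then $\eta\to0$, since $\Lambda\ge1/2$. The law $\lambda_{Q,\eta}$ is obtained from the three-speed law by splitting $\pm1$ by $\frac23\delta_0+\frac13\delta_{\pm1}$, with $\eps=\eta$. Along the sequence, $\eta x_n\to0$ in probability for each $n$, while the density bound gives $\P(|L|<t)=O(t)$ uniformly, for each $L\in\mathcal L$. So the probability of \eqref{eq:good} tends to $1$.

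The solutions of \eqref{eq:two} and \eqref{eq:three} do not depend on the interdistances. The proof of Lemma~\ref{lem:split} therefore shows that the models converge to the composition of these solutions. At $z=1$, the limits for the velocities $0$, $\pm1$ and $\pm(1+\eta)$ are $1-4Q$, $0$ and $1/3$ respectively. By Lemma~\ref{lem:S}, (S) eventually holds along every such sequence, which proves b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reentrant} a)]
Take $\mu=\lambda_{Q,\eta}$ with $Q=0.248$ and $\eta$ small. Lemma~\ref{lem:five} b) applies to the exponential law. Lemma~\ref{lem:five} a) applies to the equal mixture $\tilde m$ of the uniform laws on $[1,2]$ and $[2/\eta,3/\eta]$.
\end{proof}

\subsection{Reentrance for a Poisson process}

From now on, $m$ is exponential with mean $1$.

\begin{lemma}\label{lem:poisson}
If $\theta(\mu,m)>0$, then $m^*$ has a density bounded by $1$, mean $1/(p\theta)$, and Laplace transform $\xi\mapsto g_0(1/(1+\xi))$.
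\end{lemma}

\begin{proof}
The event $F_n^0$ is invariant under dilation of the locations, hence is independent of $x_{n+1}$. So $m^*$ is the mixture, with weights $p\,\P(F_n^0)$, of the gamma laws with shape $n+1$. This gives the Laplace transform, and also the bound on the density, since these gamma densities sum to $1$. The mean is $g_0'(1)=\lim_{z\uparrow1}r_0/R$, which is $1/(p\theta)$ by \eqref{eq:product} and Proposition~\ref{prop:theta}.
\end{proof}

\begin{lemma}\label{lem:contraction}
The map $\Psi=\Psi_{1/4}$ is an increasing bijection of $(0,1]$, and $\Psi(cR)\ge c^{1/3}\Psi(R)$ for $c\in(0,1]$.
\end{lemma}

\begin{proof}
For $s=1/4$, the system \eqref{eq:three} gives $r_0=r_1(2+r_1)/(1+2r_1)$ and $R=r_0r_1^2$, with $r_1\in(0,1]$. We have
\[\kappa:=\frac{d\log r_0}{d\log r_1}=1+\frac{r_1}{2+r_1}-\frac{2r_1}{1+2r_1}\in(0,1].\]
Hence $d\log r_0/d\log R=\kappa/(\kappa+2)\in(0,1/3]$.
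\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reentrant} b)]
Let $Q=0.248$, $\gamma=0.001$ and $Q'=(Q+\gamma)/(1+\gamma)<1/4$. We choose, in this order, a large integer $k$, a number $s\in(\frac14,\frac12)$ close to $\frac14$, and speeds $1=\eps_1>\eps_2>\dots>\eps_k>0$, each small enough given the previous choices. Set $\eta=e^{-k^3}$ and $t=\gamma s^k$, and define
\[\mu=s^k\delta_0+\sum_{j=1}^k\frac{s^{j-1}(1-s)}2(\delta_{-\eps_j}+\delta_{\eps_j}),\qquad\mu'=\frac{\mu+t\delta_0}{1+t}.\]
Both laws are obtained from $\delta_0$ by splitting $0$ successively by $k$ symmetric three-speed laws. The central weights of these laws are all equal to $s$ for $\mu$, while for $\mu'$ they are
\[s_j'=\frac{s^j+t}{s^{j-1}+t}=s+\frac{t(1-s)}{s^{j-1}+t}\ge\frac14+\gamma4^{-k-1},\qquad1\le j\le k.\]
By Corollary~\ref{cor:split}, the $\eps_j$ can be chosen so that $\theta>0$ for both laws. Let $m^*$ and $m'^*$ be the corresponding measures. All the requirements below concern finitely many quantities that converge at each splitting, so they can be met together.

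\medskip\noindent\textit{The law $m'^*$.} By Corollary~\ref{cor:split}, the value of $p\theta$ for $\mu'$ can be made arbitrarily close to
\[\prod_{j=1}^k\Bigl(2\sqrt{s_j'}-1\Bigr)^2\ge(\gamma4^{-k}/3)^{2k}.\]
By Lemma~\ref{lem:poisson}, $m'^*$ then has a density bounded by $1$ and mean at most $2(3\cdot4^k/\gamma)^{2k}$. This is $o(1/\eta)$ as $k\to\infty$. So for large $k$, Lemma~\ref{lem:five} b) shows that $(\lambda_{Q',\eta},m'^*)$ has property (S).

\medskip\noindent\textit{The law $m^*$.} Let $\varphi$ be the Laplace transform of $m^*$. By Lemma~\ref{lem:poisson}, $\varphi(\xi)=(1-r_0)/(1+r_0)$, where $r_0$ is the function of $\mu$ taken at $R=\xi/(2+\xi)$. By Lemma~\ref{lem:split} and the continuity of $\Psi_s$, at any two values of $R$ fixed before $s$, we can make $r_0$ arbitrarily close to the $k$-th iterate $\Psi^{\circ k}(R)$.

Choose $\xi>0$ such that $\Psi^{\circ k}(\xi/(2+\xi))=1/3$. By Lemma~\ref{lem:contraction},
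\[\Psi^{\circ k}\Bigl(\frac{\eta^2\xi}{2+\eta^2\xi}\Bigr)\ge\frac13\,\eta^{2\cdot3^{-k}},\]
and the right-hand side tends to $1/3$ as $k\to\infty$. For large $k$, we can thus arrange that $\varphi(\xi)\ge0.49$ and $\varphi(\eta^2\xi)\le0.51$. With $a=1/(\xi\sqrt\eta)$, this gives
\[m^*((0,a))\ge0.49-e^{-1/\sqrt\eta}\ge0.45,\qquad m^*((a/\eta,\infty))\ge1-0.51\,e^{\sqrt\eta}\ge0.45.\]
Two independent variables $\ell_1,\ell_2$ with law $m^*$ therefore satisfy $\P(\ell_2<\eta\ell_1)\ge0.45^2>1/5$. By Lemma~\ref{lem:five} a), $\theta(\lambda_{Q,\eta},m^*)>0$.

\medskip\noindent\textit{Conclusion.} Split $0$ once more, by $\lambda_{Q,\eta}$ in $\mu$ and by $\lambda_{Q',\eta}$ in $\mu'$, with the same $\eps$. Since $\lambda_{Q',\eta}=(\lambda_{Q,\eta}+\gamma\delta_0)/(1+\gamma)$, we have $\mu'_\eps=(\mu_\eps+t\delta_0)/(1+t)$. Hence
\[\mu_\eps=p\delta_0+(1-p)\nu,\qquad\mu'_\eps=p'\delta_0+(1-p')\nu\]
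for the same symmetric law $\nu$, with $p=Qs^k$ and $p<p'=(p+t)/(1+t)<1/4$.

By Corollary~\ref{cor:split}, $\theta(\mu_\eps,m)\to\theta(\mu,m)\,\theta(\lambda_{Q,\eta},m^*)>0$ as $\eps\to0$. By the same corollary, the models $(\mu'_\eps,m)$ converge. The limits $\bar r(1)$ are positive for the velocities $\pm\eps_j$, because $\theta(\mu',m)>0$. Among the five other velocities they vanish exactly for $\pm\eps$, because $(\lambda_{Q',\eta},m'^*)$ has property (S). By Lemma~\ref{lem:S}, $\theta(\mu'_\eps,m)=0$ for all small $\eps$.
\end{proof}

\end{document}
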